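\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\rot}{{\tt rot}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HW}{\mathit{HW}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hj}{\hat{\jmath}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Legendrian push-offs and their permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $k$--copy of a closed Legendrian submanifold $\Lambda$ is the link
formed by $k$ Reeb push-offs of~$\Lambda$. We determine which permutations
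of its components can be realised by a Legendrian isotopy, for every
$\Lambda$ in a Liouville fillable contact manifold of any dimension, and
for every Legendrian knot in a closed universally tight $3$--manifold.
These are the cyclic permutations if $\Lambda$ admits a positive loop that
meets $\Lambda$ only at its two ends, and there is only the identity
otherwise. The proof rests on a rigidity theorem for arbitrary Legendrian
links: at most one component can be a positive push-off of a given one.
\end{abstract}

\maketitle

\section{Introduction}
Two Legendrian links may differ in nothing but the order of their
components. The first example of this kind is due to
Traynor~\cite{tray97}: in the $1$--jet space of the circle, the $1$--jets
of two constant functions can be exchanged by a smooth isotopy, but not by
a Legendrian one. Ding and Geiges~\cite{dige10} classified all Legendrian
realisations of this link type, and they found that the order is lost as
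soon as one component is stabilised.

Every closed Legendrian submanifold $\Lambda$ of a contact manifold has a
neighbourhood modelled on its $1$--jet space, so Traynor's link has a
counterpart near any~$\Lambda$. This is the {\bf $k$--copy}
of~$\Lambda$, which consists of $k$ successive push-offs in the Reeb
direction. An isotopy of this link is now free to leave the
neighbourhood, and the order of the components can change. Write
$P_k(\Lambda)$ for the group of those permutations of the components that
are realised by Legendrian isotopies, and $C_k$ for the subgroup of the
symmetric group $S_k$ generated by the cycle $(1\,2\,\ldots\,k)$.
The following was shown in~\cite{mish03}.

\begin{thm}[Mishachev]
\label{thm:Mishachev}
The standard Legendrian unknot $L$ in $S^3$ has $P_k(L)=C_k$.
\end{thm}

The same question can be asked of any Legendrian knot, see~\cite{etny05}.
Ng~\cite{ng03} showed that $P_k$ is trivial for the figure-eight knot with
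maximal Thurston--Bennequin invariant. The most general results known to
us are those of Dalton, Etnyre and Traynor~\cite{det24} and of Chatterjee,
Etnyre, Min and Rodewald~\cite{cemr25}. They concern torus links and cables
of uniformly thick knot types in~$S^3$; uniform thickness fails already
for the right-handed trefoil~\cite{etho05}. In higher dimensions, the order
is known to be rigid for the zero section of a $1$--jet space and for the
fibres of many cosphere bundles, since these admit no positive
loops~\cite{chne10,cfp17}.

Here we solve the problem without any assumption on~$\Lambda$. Call a
positive Legendrian isotopy from $\Lambda$ to itself a
{\bf simple positive loop} if it is disjoint from $\Lambda$ at all
intermediate times. Theorem~\ref{thm:copy} below says that for all
$k\geq 2$,
\[ P_k(\Lambda)=\begin{cases}
C_k & \text{if $\Lambda$ admits a simple positive loop,}\\
\{ 1\} & \text{otherwise.}
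\end{cases}\]
This holds in every Liouville fillable contact manifold of any dimension,
in $\R^{2n+1}$ and in $1$--jet spaces, and in every closed universally
tight $3$--manifold. In particular, a non-cyclic permutation is never
possible, even when $\Lambda$ is stabilised or loose.

We deduce this from Theorem~\ref{thm:successor}, which applies to all
Legendrian links in these manifolds. It states that the relation `is a
positive push-off of, in the complement of the other components' arranges
the components of a link in disjoint chains and cycles. In the later
sections we show that $P_k(L)$ is trivial for any knot $L\subset S^3$
that bounds an exact Lagrangian surface of negative Euler characteristic,
that $P_k(L)=S_k$ for knots with overtwisted complement, and we describe
the permutations of a $k$--copy in $S^3$ after arbitrary stabilisations.

The idea of the proof is to associate with a Legendrian and its push-off
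an exact Lagrangian in the symplectisation. The Floer cohomology of two
such Lagrangians can be computed by moving either of them towards
infinity, and the two answers must agree. The Lagrangians are obtained by
Mohnke's construction~\cite{mohn01}, with an arc in place of a closed
curve. They are the geometric counterpart of the doubling used in sheaf
theory by Guillermou~\cite{guil23}. Isotopies between the positive and the
negative push-off of a Legendrian also occur in Sylvan's work on swappable
stops~\cite{sylv19}.

Two questions are left open. Our argument does not cover all tight contact
manifolds, even in dimension three. Nor do we know whether a simple
positive loop of a knot can always be chosen to sweep out an embedded
torus.

\section{Push-offs and strips}
\label{section:strips}
Throughout, $(M,\xi)$ is a contact manifold of dimension $2n+1\geq 3$.
Contact structures are cooriented, and contact forms and contact
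embeddings respect the coorientation. By a {\bf Legendrian} we mean a
closed, connected Legendrian submanifold, and by a {\bf Legendrian link} a
finite disjoint union of Legendrians. For the neighbourhood theorem, the
isotopy extension theorem and Gray stability we refer to~\cite{geig08}.

Choose a contact form~$\alpha$, and write $\Lambda^s$ for the image of a
Legendrian $\Lambda$ under the Reeb flow for time~$s$. A neighbourhood of
$\Lambda$ can be identified with a neighbourhood of the zero section in
$J^1(\Lambda)=T^*\Lambda\times\R$ in such a way that $\alpha=dz-y\, dx$.
For small $|s|$, the Legendrian $\Lambda^s$ is then the $1$--jet of the
constant function~$s$. The $k$--copy of $\Lambda$ is the ordered link
\[ \Lambda^0\sqcup\Lambda^{\eps}\sqcup\ldots\sqcup\Lambda^{(k-1)\eps}\]
for small $\eps>0$. We abbreviate $\Lambda^{\pm\eps}$ to $\Lambda^{\pm}$.
If $\Lambda$ is a component of a link~$\LL$, we take $\eps$ so small that
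the $\Lambda^s$ with $|s|\leq\eps$ miss the other components. The contact
forms for $\xi$ constitute a convex set. Hence the $k$--copy is well
defined up to Legendrian isotopy, and the $\Lambda^{\pm}$ are well defined
up to Legendrian isotopy in the complement of~$\LL$.

An isotopy of Legendrian embeddings $j_t\co\Lambda\rightarrow M$,
$t\in [0,1]$, is {\bf positive} if $\alpha(\partial_tj_t)>0$. Suppose
that $j_0$ is the inclusion. For small $t>0$, the Legendrian
$j_t(\Lambda)$ is then the $1$--jet of a positive function. By linear
interpolation with a positive constant we obtain:
\begin{itemize}
\item[$(*)$] For small $t>0$, the Legendrian $j_t(\Lambda)$ is isotopic to
$\Lambda^+$ in $U\setminus\Lambda$, where $U$ is a small neighbourhood
of~$\Lambda$.
\end{itemize}
The analogous statement, with the negative push-off, holds at the end of a
positive isotopy.

A {\bf strip} is the image $A$ of a positive isotopy for which the map
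\[ j\co\Lambda\times [0,1]\longrightarrow M,\qquad j(x,t)=j_t(x),\]
is an embedding. The Legendrians $j_t(\Lambda)$ are the {\bf leaves}
of~$A$. The boundary $\partial A$ consists of the first and the last
leaf, and we speak of a strip from the former to the latter. Any strip can
be extended slightly beyond its boundary.

\begin{lem}
\label{lem:strip}
For distinct components $\Lambda,\Lambda'$ of a Legendrian link~$\LL$,
the following conditions are equivalent.

(i) The push-off $\Lambda^+$ is Legendrian isotopic to $\Lambda'$ in the
complement of $\LL\setminus\Lambda'$.

(ii) There is a strip from $\Lambda$ to $\Lambda'$ disjoint from the other
components of~$\LL$.

(iii) The push-off $(\Lambda')^-$ is Legendrian isotopic to $\Lambda$ in
the complement of $\LL\setminus\Lambda$.

Moreover, the strip in (ii) may be chosen to begin with the leaves
$\Lambda^s$, $0\leq s\leq\delta$, for some $\delta>0$. Alternatively, it
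may be chosen to end with the leaves $(\Lambda')^s$,
$-\delta\leq s\leq 0$.
\end{lem}

\begin{proof}
An isotopy as in (i) extends to a contact isotopy with compact support in
the complement of $\LL\setminus\Lambda'$. Its final map sends the strip
formed by the $\Lambda^s$, $0\leq s\leq\eps$, to a strip from $\Lambda$
to~$\Lambda'$. Since this map is the identity near
$\LL\setminus\Lambda'$, the new strip misses the other components, and it
begins with the leaves~$\Lambda^s$.

Conversely, given a strip as in~(ii), we use $(*)$ to move $\Lambda^+$ to
a leaf near~$\Lambda$. The subsequent leaves lead to $\Lambda'$ without
meeting $\LL\setminus\Lambda'$.

The equivalence of (ii) and~(iii), together with the last assertion, is
proved in the same way with the direction of time reversed.
\end{proof}

If these conditions hold, we write $\Lambda\rightarrow\Lambda'$, and we
call $\Lambda'$ a {\bf successor} of~$\Lambda$, and $\Lambda$ a
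{\bf predecessor} of~$\Lambda'$. By~(ii), this relation is preserved by
contactomorphisms, and hence by Legendrian isotopies of~$\LL$.

\section{Successors in Legendrian links}
\label{section:successors}
We call $(M,\xi)$ {\bf admissible} if every compact subset has a
neighbourhood that admits a contact embedding into the boundary of a
Liouville domain of dimension $2n+2$. Examples are the Liouville fillable
manifolds and their open subsets, in particular $S^{2n+1}$, $\R^{2n+1}$,
and the cosphere bundles of closed manifolds. The $1$--jet space of a
closed manifold $N$ is admissible, too: after rescaling the coordinates
$y$ and~$z$, any compact subset embeds into the boundary of
$DT^*N\times D^2$.

\begin{thm}
\label{thm:successor}
Let $(M,\xi)$ be admissible, or a closed universally tight contact
$3$--manifold. Then each component of a Legendrian link in $M$ has at most
one successor and at most one predecessor.
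\end{thm}

The theorem will follow from a statement about two strips. We say that a
pair of strips $A,B$ is {\bf unbalanced} if
\begin{itemize}
\item $A$ is disjoint from $\partial B$;
\item one boundary leaf of $A$ is an interior leaf of~$B$, and the other
one is disjoint from~$B$.
\end{itemize}
No condition is imposed on how the interiors of $A$ and $B$ intersect.

\begin{prop}
\label{prop:unbalanced}
In a contact manifold as in Theorem~\ref{thm:successor} there is no
unbalanced pair of strips.
\end{prop}

For the proof we need some basic properties of Floer cohomology. Let
$(W,\lambda)$ be a Liouville domain and $\hW$ its completion. The Liouville
flow identifies $(0,\infty)\times\partial W$ with an open subset of~$\hW$,
on which $\lambda=r\alpha$ with $\alpha=\lambda|_{T\partial W}$. The
{\bf cone} over a subset $X\subset\partial W$ is $(0,\infty)\times X$. A
{\bf filling} of a Legendrian link $\LL\subset\partial W$ is a properly
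embedded Lagrangian submanifold $F\subset\hW$ that coincides with the cone
over $\LL$ outside a compact set, and on which $\lambda$ has a compactly
supported primitive.

\begin{thm}[Floer, Po\'zniak]
\label{thm:Floer}
For fillings $F,G$ of two disjoint Legendrian links in $\partial W$, the
ungraded Floer cohomology $\HF(F,G)$ with coefficients in $\Z_2$ is
defined, and it has the following properties.

(a) It is invariant under compactly supported Hamiltonian isotopies of $F$
or~$G$.

(b) It vanishes if $F\cap G=\emptyset$.

(c) If $F$ and $G$ intersect cleanly, and $F\cap G$ is a closed connected
manifold~$N$, then $\HF(F,G)\cong H^*(N;\Z_2)$.
\end{thm}

The theory goes back to~\cite{floe88}; for Lagrangians with conical ends
see \cite{abse10} or \cite[Section~3]{gps20}. Part~(c) is the computation
of local Floer homology in~\cite{pozn99}. It gives the global answer
because $F$ and $G$ are exact and all points of $N$ have the same action,
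so that after a small perturbation every Floer trajectory has small energy.

\begin{proof}[Proof of Proposition~\ref{prop:unbalanced}]
Suppose that $A,B$ is an unbalanced pair.

\vspace{2mm}

{\bf Case 1: \boldmath{$M$} is admissible.}
Since $A\cup B$ is compact, we may assume that $M=\partial W$ for a
Liouville domain~$W$. Extend both strips to the parameter interval
$J=[0,1+\delta]$. For small $\delta>0$, the extension of $A$ is still
disjoint from~$\partial B$, and the extension of $B$ still meets
$\partial A$ in a single leaf.

Let $j\co\Lambda\times J\rightarrow\partial W$ be either of the extended
strips. The leaves are Legendrian and the isotopy is positive, so
$j^*\alpha=h\, dt$ with $h>0$. The embedding
\[ \hj\co\Lambda\times J\times (0,\infty)\longrightarrow
(0,\infty)\times\partial W,\qquad
\hj(x,t,s)=\Bigl(\frac{s}{h(x,t)},\, j(x,t)\Bigr),\]
satisfies
\[ \hj^*\lambda=s\, dt.\]

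In the half-strip $J\times (0,\infty)$ with coordinates $(t,s)$, consider
the polygonal line through the points
\[ (0,\infty),\;\; (0,1),\;\; (1+\delta,1),\;\; (1+\delta,S),\;\;
(1,S),\;\; (1,\infty).\]
The integral of $s\, dt$ along this line equals $1+\delta-\delta S$, which
vanishes for $S=1+1/\delta$. After rounding the corners and adjusting~$S$
we obtain a smooth embedded curve $\gamma$ with these properties:
\begin{itemize}
\item its two ends are the vertical rays over $t=0$ and $t=1$;
\item it crosses each vertical line over $0<t<1$ exactly once, and
transversely;
\item $\int_{\gamma}s\, dt=0$.
\end{itemize}
The image $\hj(\Lambda\times\gamma)$ is a properly embedded submanifold of
$\hW$ of dimension $n+1$. On it, $\lambda$ restricts to the pull-back of
$s\, dt|_{\gamma}$, and this form has a compactly supported primitive.
Hence $\hj(\Lambda\times\gamma)$ is a filling of the boundary of the
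original strip. In this way we obtain fillings $F_A$ of $\partial A$ and
$F_B$ of~$\partial B$. The links $\partial A$ and $\partial B$ are
disjoint, so $\HF(F_A,F_B)$ is defined.

For $R>0$, let $F_A^R$ and $F_B^R$ be the images of these fillings under
the Liouville flow $r\mapsto Rr$. They correspond to the curve obtained
from $\gamma$ by the rescaling $s\mapsto Rs$. As the primitive of
$\lambda$ is compactly supported, $F_A^R$ is obtained from $F_A$ by a
compactly supported Hamiltonian isotopy, and likewise for~$F_B^R$.

Choose constants $0<c<C$ such that $F_A$ and $F_B$ lie in $\{ r\geq c\}$
and coincide in $\{ r\geq C\}$ with the cones over their boundaries. Fix
$R>C/c$. Then $F_A^R$ and $F_B^R$ lie in $\{ r>C\}$.

In this region $F_B$ is the cone over~$\partial B$, whereas $F_A^R$ lies
in the cone over the extension of~$A$. Therefore
\[ F_A^R\cap F_B=\emptyset.\]

In the same region $F_A$ is the cone over~$\partial A$. The only part of
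this cone that can meet $F_B^R$ is the cone over an interior leaf of~$B$,
say the one with parameter $t_0\in (0,1)$. In terms of the embedding $\hj$
for~$B$, that part is $\Lambda\times\{ t_0\}\times (0,\infty)$. The
rescaled curve $\gamma$ crosses the line $\{ t=t_0\}$ transversely in one
point. So $F_A$ and $F_B^R$ intersect cleanly in one copy of~$\Lambda$.

Theorem~\ref{thm:Floer} now gives
\[ 0=\HF(F_A^R,F_B)\cong\HF(F_A,F_B)\cong\HF(F_A,F_B^R)\cong
H^*(\Lambda;\Z_2),\]
which is absurd.

\vspace{2mm}

{\bf Case 2: \boldmath{$M$} is a closed universally tight
\boldmath{$3$}--manifold.}
Let $L$ be the boundary leaf of $A$ that lies in~$B$, and let
$\tM\rightarrow M$ be the covering that corresponds to the cyclic subgroup
of $\pi_1(M)$ generated by~$L$. Both strips deformation retract onto~$L$,
so they lift homeomorphically to strips in $\tM$ that share a lift of~$L$.
The lifted pair is again unbalanced. By Case~1, it suffices to prove the
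following claim: \emph{a tight covering $\tM$ of a closed contact
$3$--manifold $M$ is admissible if $\pi_1(\tM)$ is cyclic.}

Assume first that $M$ is irreducible. If $\pi_1(M)$ is finite, then $\tM$
is $S^3$ or a lens space, and every tight contact structure on these is
Stein fillable~\cite{elia92,hond00}. If $\pi_1(M)$ is infinite, then $\tM$
is aspherical. Coverings of $M$ with finitely generated fundamental group
are tame, as a consequence of geometrisation and the tameness theorem,
see~\cite{cana08}. Hence $\tM$ is diffeomorphic to $\R^3$ or
$S^1\times\R^2$. In either case, any compact subset lies in the interior
of a solid torus, whose boundary we may take to be convex. By Honda's
classification \cite[Sections 4 and~5]{hond00}, a tight solid torus with
convex boundary embeds into one with only two dividing curves, and the
latter embeds into a tight lens space or the tight~$S^3$. So $\tM$ is
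admissible.

In general, $M$ is tight, and it is obtained from a disjoint union of
closed irreducible contact manifolds by contact surgeries along
$0$--spheres~\cite{coli97}. Thus $\tM$ is obtained by such surgeries from
a disjoint union of coverings of these manifolds. Each of these coverings
has cyclic fundamental group. It is also tight, since it embeds into $\tM$
after the removal of a locally finite collection of Darboux balls. So it
is admissible by the previous paragraph. A compact subset of $\tM$ meets
only finitely many of the pieces and of the necks between them, and a
contact surgery along a $0$--sphere amounts to attaching a Weinstein
$1$--handle to a Liouville filling. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:successor}]
Suppose that a component $\Lambda$ has two distinct successors $\Lambda'$
and~$\Lambda''$. By Lemma~\ref{lem:strip} there are a strip $A'$ from
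$\Lambda$ to~$\Lambda'$, disjoint from~$\Lambda''$, and a strip $B$ from
$\Lambda$ to~$\Lambda''$, disjoint from~$\Lambda'$, both of which begin
with the leaves $\Lambda^s$, $0\leq s\leq\delta$. Let $A$ be the part of
$A'$ between the leaves $\Lambda^{\delta/2}$ and~$\Lambda'$.

Then $A$ is disjoint from $\partial B=\Lambda\sqcup\Lambda''$. The
boundary leaf $\Lambda^{\delta/2}$ of $A$ is an interior leaf of~$B$, and
the boundary leaf $\Lambda'$ is disjoint from~$B$. So the pair $A,B$ is
unbalanced, contrary to Proposition~\ref{prop:unbalanced}.

For predecessors one argues in the same way, using strips that end with
the leaves $\Lambda^s$, $-\delta\leq s\leq 0$.
\end{proof}

As a first consequence, parallel components can be collected in only one
way. Call a Legendrian link {\bf reduced} if none of its components has a
successor.

\begin{cor}
\label{cor:reduced}
Let $(M,\xi)$ be as in Theorem~\ref{thm:successor}. Up to Legendrian
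isotopy, every Legendrian link $\LL$ in $M$ arises from a reduced link
$\LL_0$ by replacing each component $\Lambda$ with its
$k_{\Lambda}$--copy, for some $k_{\Lambda}\geq 1$. The link $\LL_0$,
together with the multiplicities~$k_{\Lambda}$, is unique up to Legendrian
isotopy.
\end{cor}

\begin{proof}
Suppose that $\LL$ arises in this way from some link~$\LL_0$, reduced or
not, and refer to the copy of a component as its block. For distinct
components $\Lambda,\Lambda'$ of~$\LL_0$, there is an arrow from the block
of $\Lambda$ to the block of $\Lambda'$ if and only if
$\Lambda\rightarrow\Lambda'$ in~$\LL_0$. Indeed, given an arrow in~$\LL$,
discard all but one component from each block, keeping the two in
question. Conversely, given a strip from $\Lambda$ to $\Lambda'$
for~$\LL_0$, build the block of $\Lambda$ from $\Lambda$ and negative
push-offs, and that of $\Lambda'$ from $\Lambda'$ and positive push-offs.
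If all blocks are sufficiently thin, the strip meets no further
components.

Now let $\LL$ be given. By Theorem~\ref{thm:successor}, the arrows arrange
its components in disjoint chains and cycles. Cut each cycle at some
point, and move the members of each chain, one after the other, to the
push-off of their predecessor. This turns each chain or cycle into a
block. There are no arrows between different blocks, so the underlying
link $\LL_0$ is reduced.

In any description of $\LL$ with $\LL_0$ reduced, the blocks are precisely
the chains and cycles of~$\LL$. Their sizes are the multiplicities, and
$\LL_0$ is recovered by selecting one component from each of them.
\end{proof}

\section{Permutations of the $k$--copy}
\label{section:copy}
Recall that a simple positive loop of $\Lambda$ is a positive isotopy
$j_t$, $t\in [0,1]$, with
\[ j_0(\Lambda)=j_1(\Lambda)=\Lambda
\quad\text{and}\quad
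j_t(\Lambda)\cap\Lambda=\emptyset\;\text{ for }\; 0<t<1.\]
The Legendrians at two intermediate times are allowed to intersect each
other.

\begin{thm}
\label{thm:copy}
Let $(M,\xi)$ be admissible, or a closed universally tight contact
$3$--manifold. Let $\Lambda\subset M$ be a Legendrian, and $k\geq 2$.

(a) If $\Lambda$ admits a simple positive loop, then $P_k(\Lambda)=C_k$.

(b) If it does not, then $P_k(\Lambda)$ is trivial.
\end{thm}

\begin{proof}
Write $\Lambda_i=\Lambda^{(i-1)\eps}$, $i=1,\ldots,k$, for the components
of the $k$--copy. The Reeb flow provides the arrows
$\Lambda_i\rightarrow\Lambda_{i+1}$ for $i<k$.

Let $\sigma\in P_k(\Lambda)$. There is a contactomorphism that sends each
$\Lambda_i$ to $\Lambda_{\sigma(i)}$, so
$\Lambda_{\sigma(i)}\rightarrow\Lambda_{\sigma(i+1)}$ for $i<k$. By
Theorem~\ref{thm:successor},
\[ \sigma(i+1)=\sigma(i)+1\quad\text{whenever $i<k$ and $\sigma(i)<k$.}\]
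With $m=\sigma^{-1}(k)$, this forces $\sigma$ to send $1,\ldots,m$ to
$k-m+1,\ldots,k$, and $m+1,\ldots,k$ to $1,\ldots,k-m$, in this order.
Hence $\sigma\in C_k$.

If $\sigma$ is not the identity, then $m<k$, and the arrow
$\Lambda_{\sigma(m)}\rightarrow\Lambda_{\sigma(m+1)}$ reads
$\Lambda_k\rightarrow\Lambda_1$. Lemma~\ref{lem:strip} gives a strip from
$\Lambda_k$ to $\Lambda_1$ that begins by following the Reeb flow. The
Reeb flow from $\Lambda_1$ to~$\Lambda_k$, continued by this strip, is a
simple positive loop of $\Lambda_1=\Lambda$. This proves~(b).

It remains to realise a generator of $C_k$ when there is a simple positive
loop. Apply $(*)$ at both ends of the loop. We obtain a Legendrian isotopy
from $\Lambda^{\eps}$ to $\Lambda^{-\eps}$ in $M\setminus\Lambda$. By
compactness, it misses the $\Lambda^s$ with $|s|\leq\eta$ for some
$0<\eta<\eps$. Slide the components of the $k$--copy along the Reeb flow,
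keeping their order, until the last one is $\Lambda^{\eps}$ and the others
are of the form $\Lambda^s$ with $0\leq s\leq\eta$. Move the last one to
$\Lambda^{-\eps}$ by the isotopy just found, and slide all components back
to the positions $\Lambda_1,\ldots,\Lambda_k$. The last component has
become the first, and each of the others has moved up by one place.
\end{proof}

The first part of the proof applies to any contactomorphism of $M$ that
permutes the components, whether or not it is isotopic to the identity.
If $\Lambda$ is oriented, and isotopies are required to respect the
orientations of the components, the theorem and its proof remain valid for
loops that preserve the orientation of~$\Lambda$.

\begin{rem}
The earlier results fit into this picture as follows.

A leaf of a pre-Lagrangian torus foliated by closed Legendrian curves has
a simple positive loop, given by the other leaves. This applies to the
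standard unknot in~$S^3$, and we recover Theorem~\ref{thm:Mishachev}.
Cyclic permutations are also possible for every stabilised knot,
see~\cite[Prop.~4.2a]{mish03}. So all stabilised knots in the manifolds of
Theorem~\ref{thm:copy} have $P_k=C_k$.

For the zero section $\Lambda$ of $J^1(N)$, with $N$ closed and connected,
an isotopy that exchanged $\Lambda^0$ and $\Lambda^1$ would miss
$\Lambda^s$ for large~$s$. In the link
$\Lambda^0\sqcup\Lambda^1\sqcup\Lambda^s$, the component $\Lambda^1$ would
then have the two successors $\Lambda^0$ and~$\Lambda^s$. So Traynor's
theorem and its higher-dimensional version are special cases of
Theorem~\ref{thm:successor}.

For a fibre of a cosphere bundle, positive loops are the subject of the
contact Bott--Samelson theorem~\cite{fls15}.
\end{rem}

\section{Legendrians with a Lagrangian filling}
\label{section:fillings}
We now give an obstruction to the existence of a simple positive loop. Let
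$\K$ be a field of characteristic~$2$.

\begin{thm}
\label{thm:filling}
Let $W$ be a Liouville domain whose symplectic cohomology over $\K$
vanishes, for instance a ball. Let $\Lambda\subset\partial W$ be a
Legendrian with a filling~$F$, and suppose that there is a local system
$E$ of finite-dimensional $\K$--vector spaces on $F$ with
\[ H^*(\Lambda;E)=0\quad\text{and}\quad H^*(F;E)\neq 0.\]
Then $\Lambda$ admits no simple positive loop, and $P_k(\Lambda)$ is
trivial for all~$k$.
\end{thm}

Given a filling $G$ of a Legendrian disjoint from~$\Lambda$, write
$\HF(G)$ for the Floer cohomology of $G$ with~$F$, where $F$ carries the
local system~$E$. An isotopy of fillings is called positive if the isotopy
of their boundaries is positive. We use the following standard facts from
wrapped Floer theory.

\begin{itemize}
\item[(W1)] A positive isotopy from $G$ to $G'$ induces a continuation map
$\HF(G)\rightarrow\HF(G')$, compatibly with concatenation. This map is an
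isomorphism if the boundaries stay disjoint from~$\Lambda$.
\item[(W2)] Let $G_t$, $t\geq 0$, be a positive isotopy with $G_0=F$, such
that the contact Hamiltonian along the boundaries is bounded below by a
positive constant. Then $\HF(G_t)\cong H^*(F;E)$ for small $t>0$, and the
direct limit of the $\HF(G_t)$ is the wrapped Floer cohomology
$\HW(F,(F,E))$.
\item[(W3)] Wrapped Floer cohomology is a unital module over the
symplectic cohomology of~$W$.
\item[(W4)] If the boundaries of a positive isotopy are the $\Lambda^s$,
$-\eps\leq s\leq\eps$, then the continuation map fits into an exact
triangle with third term $H^*(\Lambda;E)$.
\end{itemize}

For (W1) and (W2) see \cite[Section~3]{gps20}, and for (W3)
see~\cite{ritt13}. Statement (W4) is the usual Morse--Bott description of
a continuation map. One realises the isotopy by a convex function of $r$
that vanishes up to a high level of the conical end. This creates one
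clean intersection with~$F$, a copy of~$\Lambda$. By the action filtration
and the maximum principle \cite[Lemma~7.2]{abse10}, the old intersection
points span a subcomplex, whose inclusion induces the continuation map.
The quotient is the local Floer complex of the clean intersection, as
computed in~\cite{pozn99}.

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Suppose that $\Lambda$ has a simple positive loop. Near its two ends, the
loop consists of $1$--jets of functions that increase strictly with time;
they are positive near $t=0$ and negative near $t=1$. By modifying these
families of functions we may assume that the loop follows the Reeb flow
near both ends. Iterating it, we obtain a periodic positive isotopy,
defined for all $t\geq 0$, which meets $\Lambda$ only at integer times.
Extend it to an isotopy of fillings $G_t$ with $G_0=F$.

By~(W1), the continuation maps between times in the same interval
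$(m,m+1)$, $m\in\Z$, are isomorphisms. By (W4) and the assumption
$H^*(\Lambda;E)=0$, so are the continuation maps across an integer.
Periodicity gives the lower bound required in~(W2), so
\[ \HW(F,(F,E))\cong H^*(F;E)\neq 0.\]
This contradicts~(W3). The statement about $P_k(\Lambda)$ follows from
Theorem~\ref{thm:copy}~(b).
\end{proof}

\begin{cor}
\label{cor:surface}
Let $L$ be a Legendrian knot in the standard $S^3$ that bounds a connected
exact Lagrangian surface $F$ in the $4$--ball, orientable or not, with
$\chi(F)<0$. Then $P_k(L)$ is trivial for all~$k$.
\end{cor}

\begin{proof}
Let $\K$ be the field with four elements, and $\omega\in\K$ a primitive
cube root of unity. The group $\pi_1(F)$ is free.

If $F$ is orientable, there are free generators $a_1,b_1,\ldots,a_g,b_g$,
$g\geq 1$, such that $L$ represents $\prod [a_i,b_i]$. Send $a_1$ to the
diagonal matrix with entries $1,\omega,\omega^2$, send $b_1$ to a cyclic
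permutation matrix of size~$3$, and all other generators to the identity.
The monodromy along $L$ is multiplication by $\omega^{\pm 1}$.

If $F$ is not orientable, there are free generators $c_1,\ldots,c_m$ such
that $L$ represents $\prod c_i^2$. Send $c_1$ to $\omega$ and all other
generators to~$1$. The monodromy along $L$ is multiplication
by~$\omega^2$.

In either case we obtain a local system $E$ with $H^*(L;E)=0$. The Euler
characteristic of $H^*(F;E)$ equals $\chi(F)$ times the rank of~$E$, so
$H^*(F;E)\neq 0$. Now apply Theorem~\ref{thm:filling}.
\end{proof}

Every non-trivial positive knot type has a Legendrian realisation to which
the corollary applies~\cite{hasa15}, and there are many examples with
non-orientable fillings~\cite{ccrsy24}. The standard unknot, which bounds
a Lagrangian disc, shows that some condition on $F$ is needed.

\section{Overtwisted complements}
\label{section:overtwisted}
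Theorems \ref{thm:successor} and~\ref{thm:copy} fail without an assumption
on the ambient manifold. The next result is an application of the
$h$--principle of Borman, Eliashberg and Murphy.

\begin{thm}
\label{thm:overtwisted}
Let $\Lambda$ be a Legendrian with $\chi(\Lambda)=0$ in a closed connected
contact manifold~$M$. If $M\setminus\Lambda$ is overtwisted, then
$P_k(\Lambda)=S_k$ for all~$k$.
\end{thm}

We use \cite[Thm.~1.2]{bem15} in the following form. Let $X\subset M$ be
closed with connected complement, and $D\subset M\setminus X$ an
overtwisted disc. Then the inclusion of the contact structures that equal
$\xi$ near $X\cup D$ into the almost contact structures with the same
property is a weak homotopy equivalence.

\begin{proof}
Choose an overtwisted disc $D\subset M\setminus\Lambda$, and place the
$k$--copy $\LL$ in a $1$--jet neighbourhood $U$ of $\Lambda$ disjoint
from~$D$. It suffices to exchange two neighbouring components.

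Since $\chi(\Lambda)=0$, there is a nowhere vanishing $1$--form $\theta$
on~$\Lambda$. Over each point $x\in\Lambda$, move the two components half
a turn around each other in the plane spanned by $\theta_x$
and~$\partial_z$. This can be done by a smooth isotopy $\phi_t$, supported
in~$U$, which near each component of $\LL$ is a translation
\[ (x,y,z)\longmapsto \bigl(x,\, y+u(t)\theta_x,\, z+v(t)\bigr),
\qquad u(0)=u(1)=0.\]
The functions $u,v$ depend on the component, and they vanish for those
that do not move. Near a component we have
$\phi_t^*\alpha=\alpha-u(t)\theta$. This is a loop of contact forms, and
it is contracted by scaling $u$ to zero.

Thus, the path $\phi_t^*\xi$ is constant near~$D$, and its germ along
$\LL$ is a contractible loop. By the homotopy extension property, this
path is homotopic to a path $\eta_t$ that is constant near $\LL\cup D$.
The homotopy has fixed endpoints and runs through almost contact
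structures that equal $\xi$ near~$D$. The $h$--principle with $X=\LL$
allows us to assume that the $\eta_t$ are contact structures. With
$X=\emptyset$, it allows us to assume the same for the whole homotopy.

Gray stability, applied in the direction of the homotopy, gives
diffeomorphisms $\kappa_t$ with
\[ \kappa_t^*\eta_t=\phi_t^*\xi,\qquad\kappa_0=\kappa_1=\mathrm{id}.\]
Applied to the path~$\eta_t$, it gives an isotopy $\mu_t$, stationary
near~$\LL$, with $\mu_t^*\eta_t=\xi$. Then
$\phi_t\circ\kappa_t^{-1}\circ\mu_t$ is a contact isotopy of $(M,\xi)$
whose final map coincides with $\phi_1$ near~$\LL$.
\end{proof}

\begin{rem}
The construction of $\phi_t$ does not involve the overtwisted disc. So for
$\chi(\Lambda)=0$, in particular for knots and for all odd-dimensional
Legendrians, there is no smooth or formal obstruction to any permutation.
In the manifolds of Theorem~\ref{thm:copy}, the $k!$ orderings of the
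$k$--copy nevertheless fall into exactly $(k-1)!$ or $k!$ Legendrian
isotopy classes.
\end{rem}

\section{Cable links in $S^3$}
\label{section:cables}
Let $L$ be an oriented Legendrian knot of any knot type in the
standard~$S^3$. Let $\LL=L_1\sqcup\ldots\sqcup L_k$ be obtained from the
$k$--copy of $L$ by stabilising each component any number of times,
possibly zero. Topologically, $\LL$ is the cable link of $L$ with $k$
parallel components and framing $\tb(L)$, and its components can be
permuted at will. Write $I\subset\{ 1,\ldots,k\}$ for the set of indices
of the components that have not been stabilised, with its natural order.
In this section all isotopies and loops preserve orientations.

\begin{thm}
\label{thm:cable}
A permutation $\sigma$ of the components of $\LL$ is realised by a
Legendrian isotopy if and only if the following two conditions hold.

(a) The permutation $\sigma$ preserves the invariants $\tb$ and $\rot$ of
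the components. In particular, $\sigma(I)=I$.

(b) Either $\sigma|_I$ is the identity, or $L$ admits a simple positive
loop and $\sigma|_I$ is a cyclic shift.
\end{thm}

\begin{proof}
Condition (a) is clearly necessary. The components indexed by $I$ form the
$|I|$--copy of~$L$, so (b) is necessary by Theorem~\ref{thm:copy}.

For the converse we use the result of Ding and Geiges
\cite[Thm.~2]{dige10}: an ordered link in $J^1(S^1)$ obtained from the
$2$--copy of the zero section by at least one stabilisation is determined
by the invariants $\tb$ and $\rot$ of its components. By rescaling the
coordinates $y$ and~$z$, the corresponding isotopies can be confined to a
neighbourhood that contains only two neighbouring components of~$\LL$. So
two neighbours can exchange their places, each taking its zigzags along,
provided that at least one of them is stabilised.

It follows that the isotopy class of the ordered link $\LL$ depends only
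on the order in which the unstabilised components appear, and on the
numbers of positive and negative stabilisations of each component. These
numbers are determined by $\tb$ and~$\rot$. Hence every $\sigma$ that
satisfies (a) and fixes $I$ pointwise is realised.

If $L$ admits a simple positive loop, Theorem~\ref{thm:copy} provides all
cyclic permutations of the $k$--copy, and the stabilisations can be
carried along by these isotopies. They shift the order of the unstabilised
components cyclically by any desired amount, which reduces the general
case to the one just treated.
\end{proof}

For instance, if $L$ is stabilised, then every cyclic shift of $I$ occurs.
If $L$ is as in Corollary~\ref{cor:surface}, then each unstabilised
component has to return to its own place.

\begin{thebibliography}{99}

\bibitem{abse10}
M. Abouzaid and P. Seidel,
An open string analogue of Viterbo functoriality,
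\emph{Geom. Topol.} {\bf 14} (2010), 627--718.

\bibitem{bem15}
M. S. Borman, Ya. Eliashberg and E. Murphy,
Existence and classification of overtwisted contact structures in all
dimensions,
\emph{Acta Math.} {\bf 215} (2015), 281--361.

\bibitem{cana08}
R. D. Canary,
Marden's tameness conjecture: history and applications,
in: \emph{Geometry, Analysis and Topology of Discrete Groups},
Adv. Lect. Math. {\bf 6}, International Press (2008), 137--162.

\bibitem{cemr25}
R. Chatterjee, J. B. Etnyre, H. Min and T. Rodewald,
Cable links of uniformly thick knot types,
arXiv:2507.03185.

\bibitem{ccrsy24}
L. Chen, G. Crider-Phillips, B. Reinoso, J. M. Sabloff and L. Yao,
Non-orientable Lagrangian fillings of Legendrian knots,
\emph{Math. Proc. Cambridge Philos. Soc.} {\bf 176} (2024), 123--153.

\bibitem{chne10}
V. Chernov and S. Nemirovski,
Legendrian links, causality, and the Low conjecture,
\emph{Geom. Funct. Anal.} {\bf 19} (2010), 1320--1333.

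\bibitem{coli97}
V. Colin,
Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de
contact tendues,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 324} (1997), 659--663.

\bibitem{cfp17}
V. Colin, E. Ferrand and P. Pushkar,
Positive isotopies of Legendrian submanifolds and applications,
\emph{Int. Math. Res. Not.} (2017), 6231--6254.

\bibitem{det24}
J. Dalton, J. B. Etnyre and L. Traynor,
Legendrian torus and cable links,
arXiv:2107.12323.

\bibitem{dige10}
F. Ding and H. Geiges,
Legendrian helix and cable links,
\emph{Commun. Contemp. Math.} {\bf 12} (2010), 487--500;
arXiv:math/0611080.

\bibitem{elia92}
Ya. Eliashberg,
Contact $3$--manifolds twenty years since J.~Martinet's work,
\emph{Ann. Inst. Fourier} {\bf 42} (1992), 165--192.

\bibitem{etny05}
J. B. Etnyre,
Legendrian and transversal knots,
in: \emph{Handbook of Knot Theory}, Elsevier (2005), 105--185.

\bibitem{etho05}
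J. B. Etnyre and K. Honda,
Cabling and transverse simplicity,
\emph{Ann. of Math. (2)} {\bf 162} (2005), 1305--1333.

\bibitem{floe88}
A. Floer,
Morse theory for Lagrangian intersections,
\emph{J. Differential Geom.} {\bf 28} (1988), 513--547.

\bibitem{fls15}
U. Frauenfelder, C. Labrousse and F. Schlenk,
Slow volume growth for Reeb flows on spherizations and contact
Bott--Samelson theorems,
\emph{J. Topol. Anal.} {\bf 7} (2015), 407--451.

\bibitem{gps20}
S. Ganatra, J. Pardon and V. Shende,
Covariantly functorial wrapped Floer theory on Liouville sectors,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 131} (2020), 73--200.

\bibitem{geig08}
H. Geiges,
\emph{An Introduction to Contact Topology},
Cambridge Stud. Adv. Math. {\bf 109}, Cambridge University Press (2008).

\bibitem{guil23}
S. Guillermou,
Sheaves and symplectic geometry of cotangent bundles,
\emph{Ast\'erisque} {\bf 440} (2023).

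\bibitem{hasa15}
K. Hayden and J. M. Sabloff,
Positive knots and Lagrangian fillability,
\emph{Proc. Amer. Math. Soc.} {\bf 143} (2015), 1813--1821.

\bibitem{hond00}
K. Honda,
On the classification of tight contact structures~I,
\emph{Geom. Topol.} {\bf 4} (2000), 309--368.

\bibitem{mish03}
K. Mishachev,
The $N$--copy of a topologically trivial Legendrian knot,
\emph{J. Symplectic Geom.} {\bf 1} (2003), 659--682.

\bibitem{mohn01}
K. Mohnke,
Holomorphic disks and the chord conjecture,
\emph{Ann. of Math. (2)} {\bf 154} (2001), 219--222.

\bibitem{ng03}
L. L. Ng,
Computable Legendrian invariants,
\emph{Topology} {\bf 42} (2003), 55--82.

\bibitem{pozn99}
M. Po\'zniak,
Floer homology, Novikov rings and clean intersections,
in: \emph{Northern California Symplectic Geometry Seminar},
Amer. Math. Soc. Transl. Ser.~2 {\bf 196} (1999), 119--181.

\bibitem{ritt13}
A. F. Ritter,
Topological quantum field theory structure on symplectic cohomology,
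\emph{J. Topol.} {\bf 6} (2013), 391--489.

\bibitem{sylv19}
Z. Sylvan,
Orlov and Viterbo functors in partially wrapped Fukaya categories,
arXiv:1908.02317.

\bibitem{tray97}
L. Traynor,
Legendrian circular helix links,
\emph{Math. Proc. Cambridge Philos. Soc.} {\bf 122} (1997), 301--314.

\end{thebibliography}

\end{document}
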